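\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{center}
{\Large\bf Casimir operators of the higher tensor extensions\\ of the Poincar\'e algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Casimir operators are constructed and counted for the tensor extensions of the Poincar\'e algebra of every level $n\ge3$ in every dimension $D$. None of them generalizes the momentum square. The index of every free nilpotent Lie algebra of class at least three is obtained on the way. At level three, the top-level generators and one explicit family of determinants give all the Casimir operators if and only if $D\le9$. A supersymmetric generalization is proved for all even levels $n\ge4$.
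\end{abstract}

\section{Introduction}

The extension of the Poincar\'e algebra by a tensor $Z_{ab}=[P_a,P_b]$ is now called the Maxwell algebra \cite{bcr,sch}. D.~V.~Soroka and V.~A.~Soroka \cite{ss} constructed Casimir operators for it in any dimension, among them the deformed momentum square $P^aP_a+Z^{ab}M_{ba}$, and gave a supersymmetric version for $D=2,3,4$. Casimir operators of other Maxwell superalgebras are discussed in \cite{bgkl}. The Maxwell algebra later turned out to be level two of an infinite sequence of extensions \cite{bg}. Gomis and Kleinschmidt \cite{gk} showed that level $n$ is the semidirect sum of the Lorentz algebra and the free nilpotent Lie algebra of class $n$ generated by the $P_a$. The supersymmetric sequence was introduced in \cite{gkp}.

We are not aware of a determination of the Casimir operators of these algebras beyond level two. The closest results concern the nilpotent part alone. Podobryaev \cite{pod} found complete systems of Casimir functions for classes three and four, and a partial system for higher classes. Burde and Dekimpe \cite{bd} gave formulas for the index in classes two and three, computed four further cases, and remarked that a formula for $n\ge4$ seems difficult to obtain.

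Here we treat all $n\ge3$ and all $D$, with and without the Lorentz generators. We give a closed formula for the Casimir operators and find their number (Theorem~\ref{t1}). It follows that the deformed momentum square of \cite{ss} has no analogue above level two. We then list the cases in which the centre is a polynomial algebra (Theorem~\ref{t2}). At level three we find generators of the whole centre for $D\le9$ and prove that they are insufficient for every $D\ge10$ (Theorem~\ref{t3}). Theorem~\ref{t4} carries the construction over to the superalgebras of \cite{gkp}.

\section{Extensions of the Poincar\'e algebra}

We work over $\C$, so the signature of the metric $g_{ab}$ is immaterial. Let $L_0=so(D)$, $D\ge2$, be spanned by the $M_{ab}$. For $j\ge1$ let $L_j$ be the part of degree $j$ (the level $j$) of the free Lie algebra generated by the vector $P_a$. The first relations are
\begin{gather}
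[M_{ab},P_c]=g_{bc}P_a-g_{ac}P_b,\qquad [P_a,P_b]=Z_{ab},\nonumber\\
[Z_{ab},P_c]=Y_{ab,c},\qquad Y_{[ab,c]}=0,
\end{gather}
and the dimensions $l_j=\dim L_j$ are
\[
l_0=\frac{D(D-1)}2,\qquad l_j=\frac1j\sum_{d|j}\mu(d)D^{j/d}.
\]
Setting all levels above $n$ to zero gives the extension of level $n$ and its nilpotent ideal,
\begin{equation}
\fm=L_0\oplus L_1\oplus\dots\oplus L_n,\qquad \fn=L_1\oplus\dots\oplus L_n .
\end{equation}
The Poincar\'e algebra has $n=1$, and the algebra of \cite{ss} has $n=2$. A Casimir operator of a Lie algebra $\mathfrak g$ is an element of the centre $\cZ(\mathfrak g)$ of its enveloping algebra. The index $\ind\mathfrak g$ is the generic corank of the matrix of commutators of a basis. It bounds the number of algebraically independent Casimir operators.

In this section $n\ge3$ and $(D,n)\ne(2,3)$. The excluded case is treated in Section~\ref{s3}. The construction rests on the following fact, proved in the Appendix.

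\begin{lemma}
Let $0\le i<n/2$. For generic $\xi\in L_n^*$ the map
\[
A_i(\xi):L_i\to L_{n-i}^*,\qquad x\mapsto\xi([x,\,\cdot\,]),
\]
is injective. For $i\ge1$ the exceptional $\xi$ have codimension at least $l_{n-i}-l_i+1$. If $n=2k$ and $e_\mu$ is a basis of $L_k$, then the commutators $[e_\mu,e_\nu]$, $\mu<\nu$, are linearly independent.
\end{lemma}

If $n=2k$ and $l_k$ is odd, put $\kappa=1$ and define, with a basis $e_\mu$ of $L_k$,
\begin{equation}\label{w}
w=\epsilon^{\mu_1\dots\mu_{l_k}}\,e_{\mu_1}[e_{\mu_2},e_{\mu_3}]\cdots[e_{\mu_{l_k-1}},e_{\mu_{l_k}}]=v^\mu e_\mu .
\end{equation}
The coefficients $v^\mu\in\Sym(L_n)$ are proportional to the signed maximal sub-Pfaffians of the matrix $[e_\mu,e_\nu]$. Hence $w$ is a Lorentz scalar that commutes with $L_k$. In all other cases put $\kappa=0$ and omit $w$.

Let $R$ be the subalgebra of the enveloping algebra generated by $w$ and the levels $L_j$ with $j>n/2$. It is a commutative polynomial algebra, stable under $\ad\fm$. No ordering problem will therefore arise.

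For $1\le i<n/2$ choose bases $e_\mu$ of $L_i$ and $f_\rho$ of $L_{n-i}$. Let $h^{\rho\sigma}$ be the inverse of the scalar product that $g_{ab}$ induces on $L_{n-i}\subset L_1^{\otimes(n-i)}$. Put
\begin{gather}
(G_i)_{\mu\nu}=[e_\mu,f_\rho]\,h^{\rho\sigma}\,[e_\nu,f_\sigma],\qquad
\Delta=\prod_{1\le i<n/2}\det G_i,\label{G}\\
\chi_i^\lambda=f_\rho\, h^{\rho\sigma}\,[e_\nu,f_\sigma]\,(G_i^{-1})^{\nu\lambda}.\label{chi}
\end{gather}
In Euclidean signature and for real $\xi$, the matrix $G_i(\xi)$ is the Gram matrix of $A_i(\xi)$. So $\Delta\ne0$ by the Lemma. Being a Lorentz scalar in $\Sym(L_n)$, $\Delta$ is a Casimir operator. On $R_\Delta=R[\Delta^{-1}]$ define
\begin{equation}\label{pi}
\pi_i=\sum_{t\ge0}\frac{(-1)^t}{t!}\,\chi_i^{\mu_1}\cdots\chi_i^{\mu_t}\,\ad e_{\mu_t}\cdots\ad e_{\mu_1},
\qquad \pi=\pi_1\pi_2\cdots\pi_q,
\end{equation}
where $q$ is the largest integer below $n/2$. The series terminate on each element, because $\ad e_\mu$ raises the level.

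\begin{theorem}\label{t1}
\begin{enumerate}
\item[\rm(a)] All the Casimir operators of $\fm$ and of $\fn$ belong to $R$.
\item[\rm(b)] The map $\pi$ is a Lorentz covariant algebra homomorphism, and
\begin{equation}\label{centre}
\cZ(\fn)=R\cap\pi(R_\Delta),\qquad \cZ(\fm)=R\cap\pi\bigl(R_\Delta^{L_0}\bigr),
\end{equation}
where the superscript denotes Lorentz scalars. In particular, if $F\in R$ is a Lorentz scalar, then $\Delta^t\pi(F)$ is a Casimir operator of $\fm$ for large $t$, and every Casimir operator is of this form. The algebra $\cZ(\fm)[\Delta^{-1}]$ is finitely generated.
\item[\rm(c)] For both algebras the number of algebraically independent Casimir operators equals the index, and
\begin{equation}\label{count}
\ind\fn=\sum_{n/2<j\le n}l_j-\sum_{1\le i<n/2}l_i+\kappa,\qquad
\ind\fm=\ind\fn-\frac{D(D-1)}2 .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the Casimir operators are built from complete contractions, with $g_{ab}$ and the Levi-Civita tensor, of the dressed generators $\pi(L_j)$, $j>n/2$, and from $\pi(w)$. They contain neither $M_{ab}$ nor $P_a$, and the homomorphism onto the Poincar\'e algebra sends each of them to a constant. The dressing \eqref{pi} is an instance of the classical method of slices, or moving frames \cite{dix,bpp}. Part (a) is modelled on the known argument for commutative polarizations \cite{ooms}.

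\begin{proof}
(a) Symmetrization is an isomorphism of $\fm$-modules from $\Sym(\fm)$ to the enveloping algebra \cite{dix}. It sends each monomial in $w$ and the levels $j>n/2$ to the same monomial in $R$, since these levels commute with all levels $j\ge n/2$ and $w$ is linear in $L_k$. So it suffices to consider a nonconstant invariant $F$ in $\Sym(\fm)$ or $\Sym(\fn)$.

Let $i$ be the lowest level occurring in $F$, with basis $e_\mu$, and suppose $i\le n/2$. An element $y\in L_{n-i}$ commutes with all levels above $i$. Therefore
\begin{equation}\label{low}
\sum_\mu[y,e_\mu]\,\frac{\partial F}{\partial e_\mu}=0\qquad\text{for all }y\in L_{n-i}.
\end{equation}
If $i<n/2$, the Lemma says that this linear system has rank $l_i$ over the fraction field $K$ of $\Sym(L_n)$. All the derivatives then vanish, a contradiction.

If $i=k=n/2$, the matrix of \eqref{low} is a generic antisymmetric matrix. It is invertible for even $l_k$, which is again a contradiction. For odd $l_k$ its kernel is spanned by $v^\mu$. Then $F$ is a polynomial in $w$ and the levels $k<j<n$, with coefficients in $K$. The $v^\mu$ have no common factor, because $v^\mu$ omits all the variables $[e_\mu,e_\nu]$. By Gauss's lemma the coefficients lie in $\Sym(L_n)$, so $F\in R$.

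(b) Let $R^{(i)}$ consist of the elements of $R_\Delta$ that commute with all levels $j\ge i$. Then $R^{(q+1)}=R_\Delta$ and $R^{(1)}=\cZ(\fn)[\Delta^{-1}]$. The level $L_i$ preserves $R^{(i+1)}$. It acts there by commuting, locally nilpotent derivations, since $[L_i,L_i]\subset L_{2i}$. By \eqref{G} and \eqref{chi},
\[
\chi_i^\lambda\in R^{(i+1)},\qquad [e_\mu,\chi_i^\lambda]=\delta_\mu^\lambda .
\]
Taylor's formula now shows that $R^{(i+1)}$ is the polynomial algebra in the $\chi_i^\lambda$ over $R^{(i)}$, and that $\pi_i$ acts on it as evaluation at $\chi_i=0$. Descending from $i=q$ to $i=1$, we get
\begin{equation}\label{split}
R_\Delta=R^{(1)}[\chi_1,\dots,\chi_q],
\end{equation}
and $\pi$ is evaluation at $\chi_1=\dots=\chi_q=0$. Each $\pi_i$ is Lorentz covariant by construction. Since $\pi$ is the identity on $R^{(1)}$, this gives \eqref{centre}. The algebra $R^{L_0}$ is finitely generated by Hilbert's theorem. The images of its generators under $\pi$, together with $\Delta^{-1}$, generate $\cZ(\fm)[\Delta^{-1}]$.

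(c) Write $\nu$ for the first expression in \eqref{count}. By \eqref{split}, $R^{(1)}$ is the algebra of functions on the variety $\Sigma=\{\Delta\ne0,\ \chi=0\}$. This is a Lorentz covariant vector bundle over an open subset of $L_n^*$, of total dimension $\nu$. So $\fn$ has $\nu$ independent Casimir operators.

In Euclidean signature the real points of $\Sigma$ are Zariski dense. The compact group $SO(D)$ acts on them with generic orbits of dimension $l_0$, by the Lemma for $i=0$. Polynomial invariants of a compact group separate its orbits. Hence $\fm$ has $\nu-l_0$ independent Casimir operators.

It remains to bound the indices from above. Fix a generic linear form on $\fm$. For each $i<n/2$ choose a subspace of $L_{n-i}$ that is paired perfectly with $L_i$. If $n=2k$, choose also a nondegenerate subspace of $L_k$ of dimension $l_k-\kappa$. On the sum of these subspaces and the $L_i$, $i<n/2$, the commutator form is block antitriangular with invertible antidiagonal blocks. So $\ind\fm\le\nu-l_0$. Omitting $i=0$ gives $\ind\fn\le\nu$.
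\end{proof}

For $D=4$ and $n=3,4,5,6$ the algebra $\fm$ has $16$, $70$, $268$ and $918$ independent Casimir operators. For $(D,n)=(2,4),(3,4),(4,4),(3,5)$, formula \eqref{count} gives $\ind\fn=4,24,76,68$. These are the four values computed in \cite{bd}.

At level three the dressing reads
\[
\pi(Z_{ab})=Z_{ab}-Y_{ab,c}\,(G^{-1})^{cd}\,Y^{ef}{}_{,d}\,Z_{ef},\qquad G_{cd}=Y^{ab}{}_{,c}\,Y_{ab,d}.
\]
For $D=3$ this expression vanishes, so the Casimir operators are just the scalars built from $Y_{ab,c}$.

\section{Generating Casimir operators}\label{s3}

We now ask for generators of the centre itself, without inverting $\Delta$.\footnote{At level two the two infinite families of \cite{ss} reduce to finitely many members in every dimension, contrary to a remark made there. One applies the Cayley--Hamilton theorem to the matrix $Z_a{}^b$.}

\begin{theorem}\label{t2}
For $n\ge3$ the centre $\cZ(\fm)$ is a polynomial algebra if and only if $D=2$ and $n=3$ or $4$.
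\end{theorem}

\begin{proof}
For $D=2$ write $Z=[P_0,P_1]$ and $Y_a=[P_a,Z]$. Let $n=3$. The Lemma still holds for $i=0$, so \eqref{low} excludes $M_{01}$. By \cite{dix58}, $\cZ(\fn)$ is freely generated by the $Y_a$ and the scalar
\[
C_3=\tfrac12Z^2+P_0Y_1-P_1Y_0 .
\]
Hence $\cZ(\fm)=\C[Y^aY_a,C_3]$.

Let $n=4$. The top level is the symmetric tensor $S_{ab}=[P_a,Y_b]$, and $w=Z$. With $\tilde S$ the adjugate matrix,
\[
\pi(Y_a)=0,\qquad \pi(Z)\det S=C_4=Z\det S-\tfrac12\tilde S^{ab}Y_aY_b .
\]
Modulo $\det S$, the element $C_4$ is transcendental over the polynomials in $S_{ab}$. So no denominator in \eqref{centre} can be cancelled, and $\cZ(\fn)=\C[S_{ab},C_4]$. Hence $\cZ(\fm)=\C[S^a{}_a,\det S,C_4]$.

In the other cases, suppose that $\cZ(\fm)$ is polynomial. It is graded by the degree and by the total level, so its free generators can be chosen homogeneous for both. The quantity $n\cdot(\text{degree})-(\text{level})$ is nonnegative, and it vanishes exactly on $\Sym(L_n)$. Therefore $\Sym(L_n)^{L_0}$ is polynomial as well. We shall use that $L_n$ contains the $GL(D)$-module with Young diagram $(n-1,1)$, generated by $(\ad P_0)^{n-1}P_1$.

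If $D=2$ and $n\ge5$, this module has the boost weights $n-2,n-4,\dots,2-n$. So a weight basis of $L_n$ has $t\ge2$ vectors of positive weight, $t$ of negative weight, and some number $z$ of weight zero. Each pair of vectors with weights of opposite sign gives an indecomposable invariant monomial. At least $t^2+z$ generators are thus needed, which exceeds the dimension $2t-1+z$.

If $D\ge3$, consider the subalgebra $\fq=L_0\oplus L_n$. By \eqref{low} its invariants are $\Sym(L_n)^{L_0}$, and its index is $l_n-l_0$. It has no proper semi-invariants, being the sum of $[\fq,\fq]$ and its centre $L_n^{L_0}$. For a Lie algebra with no proper semi-invariants and with a polynomial algebra of invariants, Ooms and Van den Bergh \cite[Cor.~1.3]{ov} proved
\[
3\ind\fq\le\dim\fq+2\dim(\text{centre of }\fq).
\]
Here this means $l_n-\dim L_n^{L_0}\le D(D-1)$. But the module $(n-1,1)$ contains no $SO(D)$ scalar, since its $D$ row lengths are not all of the same parity. Its dimension is
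\[
(n-1)\binom{D+n-2}{n}\ge\frac{D(D^2-1)}3>D(D-1),
\]
a contradiction.
\end{proof}

Now let $n=3$, $D\ge4$ and $p=D(D-1)/2$. Regard $Z_{ab}$ as a column of height $p$, and $Y_{ab,c}$ as a $p\times D$ matrix $Y$ with columns $y_1,\dots,y_D$. The translations act by $Z\mapsto Z+Yx$, $x\in\C^D$. So the components of
\begin{equation}\label{W}
W=y_1\wedge\dots\wedge y_D\wedge Z\in\Lambda^{D+1}\C^p
\end{equation}
belong to $\cZ(\fn)$. These are the determinants of Podobryaev \cite{pod}, who showed that with the $Y_{ab,c}$ they form a functionally complete system for $\fn$. Let $\cA$ be the algebra generated by the components of $Y$ and $W$.

\begin{theorem}\label{t3}
\begin{enumerate}
\item[\rm(a)] For $4\le D\le9$ we have $\cZ(\fn)=\cA$, and this ring is Cohen--Macaulay. The centre $\cZ(\fm)$ consists of the Lorentz scalar polynomials in $Y$ and $W$, and is finitely generated.
\item[\rm(b)] For every $D\ge10$ the algebra $\fm$ has a Casimir operator that does not belong to $\cA$.
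\end{enumerate}
\end{theorem}

\begin{proof}
We first drop the Jacobi identity and use the transfer principle \cite{gro}. Let $SL(D+1)$ act on the inner index of a pair of matrices $\Phi$ and $\Psi$, of sizes $p\times(D+1)$ and $(D+1)\times D$. By the first fundamental theorem \cite{gw}, the invariants are generated by $Y=\Phi\Psi$ and the exterior product $W$ of the columns of $\Phi$. They form a normal domain, which is Cohen--Macaulay by the Hochster--Roberts theorem \cite{hr}. Its spectrum is the cone
\[
X=\{(Y,W):\ W\text{ is decomposable and }y_c\wedge W=0\text{ for all }c\}.
\]
Over the matrices $Y$ of rank $D$, formula \eqref{W} identifies $X$ with the vector bundle with fibres $\C^p/\mathrm{im}\,Y$. Hence $\dim X=pD+p-D$.

Let $X'\subset X$ be the subscheme defined by the $b=\binom D3$ equations $Y_{[ab,c]}=0$. Let $X'_0$ be its open part where $Y$ has rank $D$. This part is a vector bundle over an open subset of $L_3^*$. It is smooth and irreducible, of dimension
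\[
d=\dim X-b=l_3+p-D .
\]
By Theorem~\ref{t1}(a), elements of $\cZ(\fn)$ are translation invariant polynomials in $Y$ and $Z$. They descend to $X'_0$, so
\begin{equation}\label{incl}
\cA\subset\cZ(\fn)\subset\Gamma(X'_0,\mathcal O).
\end{equation}
Here $\cA$ is the image of $\C[X']$, so $\Spec\cA$ is the closure of $X'_0$. The three rings in \eqref{incl} have the same fraction field.

Next we estimate the part $X'_r$ of $X'$ on which $Y$ has a kernel $E\subset L_1$ of dimension $r\ge1$. The subspace $E$ depends on $r(D-r)$ parameters. The form $Y\in L_3^*$ must vanish on $[E,L_2]$. Since
\[
L_3=(L_1\otimes L_2)/\Lambda^3L_1,\qquad (E\otimes L_2)\cap\Lambda^3L_1=\Lambda^3E,
\]
this imposes $rp-\binom r3$ independent conditions. For given $Y$, the possible $W$ form the cone over the Grassmannian of $(r+1)$-planes in $\C^p/\mathrm{im}\,Y$. This cone has dimension $(r+1)(p-D-1)+1$. Adding up,
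\begin{equation}\label{strata}
\dim X'_r\le d-\delta_r,\qquad \delta_r=r(r+1)-\binom r3,
\end{equation}
with equality for $r=D$, where $Y=0$. For $r=1,\dots,9$ the values of $\delta_r$ are
\[
2,\ 6,\ 11,\ 16,\ 20,\ 22,\ 21,\ 16,\ 6,
\]
while $\delta_r<0$ for all $r\ge10$.

(a) If $D\le9$, then \eqref{strata} gives $\dim X'=\dim X-b$. The $b$ equations therefore form a regular sequence, and $X'$ is Cohen--Macaulay. The complement of $X'_0$ has codimension at least two, so $\C[X']=\Gamma(X'_0,\mathcal O)$. Both inclusions in \eqref{incl} are then equalities. The Lorentz scalars of $\cA$ are finitely generated by Hilbert's theorem.

(b) If $D\ge10$, then $\dim X'_D>d$. So $X'$ has irreducible components other than $\Spec\cA$, and $Y$ has rank less than $D$ on all of them.

We use Grothendieck's connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{sga}. It concerns the zero set of $b$ nonunits in a complete Noetherian local domain of dimension $N$. If this set is the union of two proper closed subsets, then they meet in dimension at least $N-b-1$. The completion of $X$ at its vertex is a domain, because $X$ is normal, and all our subsets are cones. Hence $\Spec\cA$ meets the other components in dimension at least $d-1$. All the $D\times D$ minors of $Y$ vanish on this intersection.

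By the Lemma, these minors vanish on $L_3^*$ only in codimension at least $p-D+1\ge2$. So the ideal they generate contains two coprime polynomials $F_1,F_2\in\Sym(L_3)$. They form a regular sequence in $\cZ(\fn)$, because a polynomial that is a ratio of invariants is invariant. Suppose that $\cZ(\fn)$ were integral over $\cA$. It would then be finite over $\cA$, as the fraction fields agree. The zero set of $F_1,F_2$ would have dimension at most $d-2$ in $\Spec\cZ(\fn)$, and so also in $\Spec\cA$. This contradicts the previous paragraph. Thus $\cZ(\fn)$ is not integral over $\cA$.

Finally, suppose that $\cZ(\fm)\subset\cA$. The group $GL(D)$ acts on $\cZ(\fn)$ and preserves $\cA$. If $F\in\cZ(\fn)$ is a highest weight vector, then $F^2$ generates an irreducible module whose Young diagram has even rows. Such a module contains a nonzero $O(D)$ scalar \cite{gw}. This scalar lies in $\cZ(\fm)\subset\cA$, so the whole module lies in $\cA$, and $F^2\in\cA$. The integral closure of $\cA$ in $\cZ(\fn)$ is therefore a submodule containing all highest weight vectors. It must be all of $\cZ(\fn)$, a contradiction.
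\end{proof}

For $D=4$ the space $\Lambda^5\C^6$ is dual to $\C^6$, so $W$ is an antisymmetric tensor $W^{ab}$. The variety $X$ is then the reduced complete intersection $W^{ab}Y_{ab,c}=0$, and
\begin{equation}
\cZ(\fn)=\C[Y_{ab,c},W^{ab}]\big/\bigl(Y_{[ab,c]},\ W^{ab}Y_{ab,c}\bigr).
\end{equation}
The Casimir operators of $\fm$ are the Lorentz scalars of this ring. The second relation resembles the transversality of the Pauli--Lubanski vector.

\section{Supersymmetric generalization}

The superalgebra of \cite{ss} cannot be continued to level three. Indeed, the relations $\{Q_\alpha,Q_\beta\}\propto(\sigma^{ab}C)_{\alpha\beta}Z_{ab}$ and $[P_a,Q_\alpha]=0$ force $[P_c,Z_{ab}]=0$. We therefore use the sequence of \cite{gkp}, in which the supercharges are the free generators.

Let the odd generators $Q_1,\dots,Q_s$ form one or several copies of the Dirac spinor, with $s\ge4$. This includes the complexified Majorana spinors in $D=4$ and $D=11$. In this section $L_j$, $j\ge1$, is level $j$ of the free Lie superalgebra on the $Q_\alpha$, and $l_j$ is its dimension. For even $n=2k\ge4$ put
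\[
\fs=L_0\oplus L_1\oplus\dots\oplus L_n .
\]
Set $\kappa=1$ and define $w$ by \eqref{w} only if $k$ is even and $l_k$ is odd. Otherwise $\kappa=0$. Define $R$, $\Delta$ and $\pi$ as before, with graded commutators and with the charge conjugation matrix $C$ in place of $g_{ab}$. The algebra $R$ is now supercommutative.

\begin{theorem}\label{t4}
The elements of the enveloping algebra that supercommute with $\fs$ form the algebra
\[
\cZ(\fs)=R\cap\pi\bigl(R_\Delta^{L_0}\bigr).
\]
In particular, they contain no generator of level below $n/2$. The number of Casimir operators that are algebraically independent modulo nilpotent ones is
\begin{equation}
\sum_{\substack{k<j\le n\\ j\ \mathrm{even}}}l_j\;-\sum_{\substack{0\le i<k\\ i\ \mathrm{even}}}l_i\;+\kappa .
\end{equation}
\end{theorem}

\begin{proof}
The maps $A_i(\xi)$, $0\le i<k$, are again generically injective, as shown in the Appendix. The bracket on $L_k$ is a generic antisymmetric matrix for even $k$. For odd $k$ it is a generic symmetric matrix, which is invertible. The top level is even, and $\Sym(\fs)$ is free over $\Sym(L_n)$. So the argument based on \eqref{low} applies, with left derivatives, and gives $\cZ(\fs)\subset R$.

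We check that $\Delta\ne0$. In Euclidean signature $C$ can be taken unitary, and either symmetric or antisymmetric. Put $Jy=C^{-1}\bar y$. Then $J^2=\pm1$, the map $J$ commutes with the compact group $\mathrm{Spin}(D)$, and $x^TCJy$ is a positive definite Hermitian form. Extend $J$ to an antilinear automorphism of the tensor algebra. It preserves each $L_j$, and the bilinear form induced by $C$ is nondegenerate on every $J$-stable subspace. The same holds for the dual spaces. On even levels $J^2=1$, so the real $\xi$ are Zariski dense in $L_n^*$. For real $\xi$ the image of $A_i(\xi)$ is $J$-stable. Hence $\det G_i(\xi)\ne0$ whenever $\xi$ is real and $A_i(\xi)$ is injective.

Since $n$ is even, $\chi_i^\lambda$ has the same parity as $e_\mu\in L_i$. Taylor's formula, with the ordering in \eqref{pi}, also holds for odd variables. This gives \eqref{split} and the formula for $\cZ(\fs)$. Modulo its nilpotent elements, $R_\Delta/(\chi)$ is the algebra of functions on the bundle $\Sigma$ formed from the even levels alone. Its Lorentz scalars are counted as in Theorem~\ref{t1}(c), with the real structure $J$.
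\end{proof}

\section{Conclusion}

We have described the Casimir operators of all the tensor extensions of the Poincar\'e algebra above level two, and of their supersymmetric analogues at even levels. Apart from the case $(D,n)=(2,3)$, they involve only the upper half of the levels. In no case does the momentum square extend to a Casimir operator, so the mass formula of \cite{ss} is special to level two. At level three the $Y_{ab,c}$ and the determinants \eqref{W} give the whole centre precisely up to nine dimensions.

We have not decided whether the centre is always finitely generated without inverting $\Delta$. The superalgebras of odd level, whose top generators are fermionic, also remain to be treated.

\appendix
\section{Appendix}

We prove the Lemma and its supersymmetric version. The free Lie (super)algebra is embedded in the tensor algebra of $L_1$. For $x,y\in L_k$ the bracket is $x\otimes y\mp y\otimes x$. So $\Lambda^2L_k$, or the symmetric square in the case of odd elements, embeds in $L_{2k}$. This proves the statement about the middle level.

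\medskip
\noindent{\it The bosonic case, $i\ge1$.}
By the Shirshov--Witt theorem \cite{reu}, commuting elements of a free Lie algebra are proportional. So for $0\ne x\in L_i$ the map $\ad x$ is injective on $L_j$, $j\ne i$. Taking $x\in L_1$ gives $l_2\le l_3\le\cdots$. Also $l_1\le l_3$ always, and $l_1\le l_2$ for $D\ge3$. Hence $l_i\le l_{n-i}$ unless $(D,n)=(2,3)$.

Consider the pairs consisting of a line $\C x\subset L_i$ and a form $\xi\in L_n^*$ that vanishes on $[x,L_{n-i}]$. They form a variety of dimension
\begin{equation}\label{inc}
(l_i-1)+(l_n-l_{n-i})<l_n .
\end{equation}
Its projection to $L_n^*$ is the set where $A_i(\xi)$ is not injective. This proves both claims for $i\ge1$.

\medskip
\noindent{\it The bosonic case, $i=0$.}
Here any $D\ge2$ and $n\ge3$ are allowed. We need one $\xi$ with zero stabilizer in $so(D)$. Take a Euclidean orthonormal basis $P_1,\dots,P_D$, and identify $L_n^*$ with $L_n$. For $a<D$ let $u_a$ be a real unit vector proportional to $(\ad P_a)^{n-1}P_{a+1}$, and put
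\[
\xi=\sum_{a=1}^{D-1}c_au_a,\qquad c_a=2^{-a},\qquad c_0=c_D=0 .
\]
With $E_{ab}$ the matrix units of $gl(D)$, the symmetric tensor $T_{ab}=(E_{ab}\xi,\xi)$ depends covariantly on $\xi$. The weights $(n-1)\varepsilon_a+\varepsilon_{a+1}$ of the $u_a$ are distinct, and no two of them differ by a root. So $T$ is diagonal, with
\[
T_{aa}=(n-1)c_a^2+c_{a-1}^2 .
\]
These numbers decrease strictly. An element of $so(D)$ that annihilates $\xi$ commutes with $T$, and therefore vanishes.

\medskip
\noindent{\it The supersymmetric case, $i\ge1$.}
Let $0\ne x\in L_i$ and $0\ne y\in L_j$ satisfy $xy=\pm yx$. Their lexicographically leading words $\bar x$ and $\bar y$ commute. So $\bar y$ is the initial segment of length $j$ of $\bar x\bar x\bar x\cdots$. All nonzero elements of the kernel of $\ad x$ on $L_j$ thus have the same leading word, and this kernel has dimension at most one.

In particular, $[Q_1,L_j]$ has dimension at least $l_j-1$. The independent elements $(\ad Q_2)^jQ_3$ and $(\ad Q_2)^jQ_4$ do not involve $Q_1$. Hence $l_{j+1}>l_j$ for all $j\ge1$. It follows that $\dim[x,L_{n-i}]\ge l_{n-i}-1\ge l_i$. The variety of pairs considered in \eqref{inc} again has dimension less than $l_n$.

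\medskip
\noindent{\it The supersymmetric case, $i=0$.}
The spinor representation is faithful, and $L_n^*\cong L_n$ as $L_0$-modules. So it suffices to show that
\[
u=\sum_{a\in\mathbb Z/s}(\ad Q_a)^{n-1}Q_{a+1}
\]
has zero stabilizer in $gl(s)$. Let $Hu=0$, where $HQ_b=\sum_cH_{cb}Q_c$. Since $n\ge4$, only the $a$th term of $u$ contributes to the component of $Hu$ of weight $(n-1)\varepsilon_a+\varepsilon_b$, $b\ne a$. This gives
\[
H_{b,a+1}=0\quad(b\ne a,a+1),\qquad (n-1)H_{aa}+H_{a+1,a+1}=0 .
\]
Going round the cycle $\mathbb Z/s$, we see that the diagonal of $H$ vanishes. Only the entries $H_{a,a+1}$ remain. The coefficient of the word $Q_aQ_{a+1}^{n-2}Q_{a+2}$ in $Hu$ is then $H_{a,a+1}$. Hence $H=0$.

\end{document}
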